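\documentclass[11pt]{article}

\usepackage{latexsym,amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\lar}{\longrightarrow}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\def\edeg{\mbox{\rm edeg}}
\def\rt{\mbox{\rm rt}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\TT{{\bf T}}
\def\UU{{\bf U}}
\def\FF{{\bf F}}
\def\GG{{\bf G}}
\def\HH{{\bf H}}
\def\QQ{{\bf Q}}

\begin{document}

\title{{\sc The Equations of Almost Complete Intersections are Universal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\footnotetext{2020 AMS {\it Mathematics Subject Classification}:
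13A30, 13D02, 13P10, 14E05.}

\begin{abstract}
We determine which modules occur in the defining ideals of the Rees algebras
of almost complete intersections of finite colength. In characteristic
different from two, a finitely generated graded module over a polynomial ring
is a direct summand of such an ideal, up to a shift, if and only if it is
reflexive. Ideals $(x_1^n,\ldots,x_d^n,a)$, with $a$ a form of any fixed degree
$n\geq 10$, suffice, and they define birational maps when the characteristic
does not divide $n$. It follows that the largest degree of a minimal equation
grows as $n^{2^{\Theta(d)}}$, although the elimination equation has degree at
most $n^{d-1}$.
\end{abstract}

\section{Introduction}

\noindent
Let $R=k[x_1,\ldots,x_d]$ and let $I=(a_1,\ldots,a_d,a)$ be an ideal of finite
colength, minimally generated by $d+1$ forms of degree $n$. Its Rees algebra
has a presentation
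\begin{equation}\label{pres}
0\lar L\lar S=R[\TT_1,\ldots,\TT_d,\UU]\lar R[It]\lar 0,\qquad
\TT_i\mapsto a_it,\quad \UU\mapsto at,
\end{equation}
and the elements of $L$ are called the {\em equations} of $I$. The linear ones
are the syzygies of $I$. Those that do not involve the $x_i$ are the multiples
of one polynomial, the elimination equation, whose degree is at most $n^{d-1}$.
The problem is to find the others.

Hong, Simis and Vasconcelos \cite{HSV} approached this problem through four
Hilbert functions attached to $I$. They described the quadratic equations, and
asked how the equations of higher degree are to be obtained from the syzygies.
For binary forms there are many explicit answers, due among others to Cox,
Hoffman and Wang \cite{CHW}, Bus\'e \cite{Buse}, Kustin, Polini and Ulrich
\cite{KPU}, Cortadellas and D'Andrea \cite{CD}, and Madsen \cite{Madsen}. In
higher dimension, Bus\'e, Chardin and Simis \cite{BCS} studied the nonlinear
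equations through Koszul homology, and monomial ideals are treated in
\cite{monomial}. Mui\~nos and Planas-Vilanova \cite{MPV} proved, under a depth
hypothesis on the associated graded ring, that there is a single equation of
top degree, and they related this degree to the reduction number.

There are good reasons to expect a simple answer in general. The ideal $I$ is
one generator away from being of linear type. Its symmetric algebra is
Cohen-Macaulay, its special fiber is a hypersurface ring, and $L$ is obtained
from the linear equations by one colon operation with a known exponent.
Moreover, the subvariety of $\mathbb{P}^{d-1}\times\mathbb{P}^d$ defined by $L$
is isomorphic to $\mathbb{P}^{d-1}$.

We prove that no simple answer exists. Finding the equations of these ideals
is, in a precise sense, the same problem as finding the syzygies of an
arbitrary matrix of polynomials.

\begin{Notation}\rm The following will be in force throughout.
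\begin{itemize}
\item $k$ is an infinite field of characteristic different from $2$, and
$d,n\geq 2$. We write $\m=(x_1,\ldots,x_d)$.
\item An {\em almost complete intersection} is an ideal $I=(J,a)$ as above,
where $J=(a_1,\ldots,a_d)$ is generated by a regular sequence.
\item $S$ and $L$ are bigraded. We write $L_e$ for the $R$-module of equations
of degree $e$ in the $\TT_i$ and $\UU$, and $L^{(j)}$ for the
$k[\TT,\UU]$-module of equations of degree $j$ in the $x_i$. The {\em fresh}
equations of degree $e$ are measured by $L_e/S_1L_{e-1}$.
\item The {\em relation type} $\rt(I)$ is the largest $e$ with
$L_e\neq S_1L_{e-1}$. Its maximum over all almost complete intersections with
given $d$ and $n$ is $\rho(d,n)$.
\item $\Psi_I:\mathbb{P}^{d-1}\to\mathbb{P}^d$ is the map defined by the
generators of $I$, and $\edeg(I)$ is the degree of the elimination equation. It
equals $n^{d-1}$ exactly when $\Psi_I$ is birational onto its image
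\cite[Proposition 2.5]{HSV}.
\item $P=k[\TT_1,\ldots,\TT_m]$ and $\n=(\TT_1,\ldots,\TT_m)$. A {\em linear
matrix} is a $p\times q$ matrix
\[ \Phi=(\Phi_{ri}),\qquad \Phi_{ri}=\sum_{l=1}^m\varphi_{lri}\TT_l,\qquad
\varphi_{lri}\in k. \]
Its kernel $K(\Phi)\subset P^q$ is graded by the degree of the entries.
\item $\sigma(m,N)$ is the largest degree of a minimal generator of $K(\Phi)$,
over all linear matrices in $m$ variables with at most $N$ rows and $N$
columns.
\end{itemize}
\end{Notation}

Our main construction attaches to each linear matrix $\Phi$ an almost complete
intersection
\[ I=(x_1^n,\ldots,x_d^n,a) \]
such that $K(\Phi)(-2)$ is a direct summand of $L$ as a $P$-module. Every
minimal generator of $K(\Phi)$ of degree $e\geq 1$ gives a fresh equation of
degree $e+2$ (Theorem~\ref{summand}). This can be done with only $d=m+10$
variables when $n$ is large (Theorem~\ref{few}). It can also be done in any
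fixed degree $n\geq 10$, with a number of variables linear in the size of
$\Phi$ (Theorem~\ref{ten}). The map $\Psi_I$ is birational onto its image
whenever the characteristic does not divide $n$.

There are two principal consequences. First, the finitely generated graded
modules that occur as direct summands of ideals of equations are exactly the
reflexive ones (Theorem~\ref{reflexive}). Second, there is a constant $c>0$
such that
\begin{equation}\label{growthintro}
n^{2^{cd}}\ \leq\ \rho(d,n)\ \leq\ n^{2^{4d}}
\end{equation}
for all $n\geq 10$ and all large $d$ (Theorem~\ref{growth}). Thus the
elimination equation may be very far from the equation of highest degree. For
forms of a fixed degree, the relation type can be exponential in a power of the
multiplicity of $I$. We also show that the base of the double exponential is
the same for almost complete intersections as for arbitrary linear matrices
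(Corollary~\ref{base}).

The closest earlier results of this kind concern other classes of ideals. Bruns
\cite{Bruns} showed that the tail of any finite free resolution occurs for an
ideal with three generators. There the complexity lies in the syzygies, which
for our ideals have degree at most $dn$. McCullough and Peeva \cite{MP}, and
then Caviglia, Chardin, McCullough, Peeva and Varbaro \cite{CCMPV}, used
Rees-like algebras and Rees algebras to transfer large syzygies to prime
ideals. Their starting point is an ideal that already has large syzygies. We
know of no earlier family of almost complete intersections of finite colength
whose relation type is not polynomially bounded in the multiplicity. As in
\cite{MP}, the source of the double exponential is the example of Mayr and
Meyer \cite{MM}, in the form given by Bayer and Stillman \cite{BS}.

The construction does not reach characteristic $2$ or the degrees $n\leq 9$,
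and it says nothing about ideals in three or four variables.

\section{Syzygies and Degree Bounds}

We begin by showing that the equations of any almost complete intersection are
solutions of linear matrices of moderate size. We then collect what is needed
about such matrices.

\subsubsection*{The equations as a kernel}

The starting point is the secondary elimination degree of
\cite[Theorem 2.6]{HSV}: if $\epsilon$ is the socle degree of $R/(J:a)$, then
every equation with coefficients in $\m^{\epsilon+1}$ lies in $(L_1)$. Since
$R/(J:a)\simeq (I/J)(n)$ and the socle of $R/J$ lies in degree $d(n-1)$, we
have $\epsilon+1=(d-1)(n-1)$. Related descriptions of the modules $L^{(j)}$ are
found in \cite{BCS} and \cite{KPU}.

\begin{Proposition}\label{upper}
For all $d,n\geq 2$ one has $\rho(d,n)\leq \sigma\big(d+1,(6n)^d\big)+1$.
\end{Proposition}

\demo Put $r=(d-1)(n-1)$ and $B=k[\TT,\UU]$. By the result just quoted, $L$ is
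generated by $L_1$ and the $L^{(j)}$ with $j<r$. Also $L^{(r)}=BZ$, where $Z$
is the vector space $L_1\cap L^{(r)}$. For $j<r$ consider the composite
\[ \Theta_j:\ Z\otimes_k B\lar R_r\otimes_k B\lar
(R_r/x_1^{r-j}R_j)\otimes_k B. \]
It is given by a linear matrix in $d+1$ variables. The first map sends the
kernel of $\Theta_j$ onto $L\cap x_1^{r-j}R_jB$. This intersection is
$x_1^{r-j}L^{(j)}$, because $L$ is prime and $x_1\notin L$. So if
$K(\Theta_j)$ is generated in degrees at most $e$, then $L^{(j)}$ is generated
in degrees at most $e+1$. Finally, the number of rows and the number of columns
of $\Theta_j$ are at most
\[ (d+1)\dim_k R_r=(d+1)\binom{(d-1)n}{d-1}\leq (d+1)(3n)^{d-1}\leq (6n)^d. \]
\QED

\subsubsection*{Linearization}

The passage from arbitrary matrices to linear ones is a homogeneous version of
Higman's trick \cite{Higman}. We define the {\em weight} of a linear matrix to
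be the number of pairs $(i,l)$ such that $\TT_l$ occurs in the $i$th column,
plus the number of zero columns.

\begin{Lemma}\label{linear}
Let $W$ be the kernel of a $p\times q$ matrix defining a homogeneous map of
graded free $P$-modules. Let $\ell$ be the sum of the numbers $h+1$, where $h$
runs over the degrees of all the terms of all the entries. There is a linear
matrix $\Phi$ over $P[\TT_0]$, with at most $p+\ell$ rows, at most $q+\ell$
columns and weight at most $q+2\ell$, such that:
\begin{enumerate}
\item[{\rm (i)}] a shift of $W$ is a direct summand of $K(\Phi)$ as a graded
$P$-module{\rm ;}
\item[{\rm (ii)}] if $K(\Phi)$ is generated in degrees at most $e$, then $W$ is
generated by homogeneous vectors whose entries have degree at most $e$.
\end{enumerate}
\end{Lemma}

\demo Regard $W$ as the module of solutions of $p$ equations in unknowns
$g_1,\ldots,g_q$. For each term $\lambda\TT_{l_1}\cdots\TT_{l_h}$ of the entry
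$(r,i)$, put $y_0=g_i$ and introduce new unknowns $y_1,\ldots,y_h$, subject to
\[ \TT_0\,y_t=\TT_{l_t}\,y_{t-1},\qquad 1\leq t\leq h. \]
Replace the $r$th equation by $\TT_0\sum\lambda y_h=0$, the sum being over the
terms of the $r$th row. Let $\Phi$ be the matrix of the new system. The bounds
on its size and weight are clear. After setting $\TT_0=1$, its solutions
correspond bijectively to the elements of $W$.

\medskip

(i) Let $\delta(g_i)$ be the degree of the $i$th basis vector of the source,
and put $\delta(y_t)=\delta(y_{t-1})-1$. The unknowns $y_h$ occurring in the
$r$th equation all have the same value of $\delta$. Fix $H$ such that
$H+\delta(y)\geq 0$ for every unknown $y$. The solutions in which each $y$
belongs to $\TT_0^{H+\delta(y)}P$ form a $P$-module isomorphic to $W(-H)$.
Keeping only the part of each $y$ of degree $H+\delta(y)$ in $\TT_0$ takes
solutions to solutions, and retracts $K(\Phi)$ onto this module.

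\medskip

(ii) A solution of the system with $\TT_0=1$ becomes an element of $K(\Phi)$
when all its entries are homogenized to a common degree. Hence generators of
$K(\Phi)$ specialize to generators of $W$, whose entries have degree at most
$e$. Their homogeneous components also lie in $W$ and generate it. \QED

\subsubsection*{The bounds of Hermann and of Mayr and Meyer}

We will use two classical results. The first is due to Hermann \cite{Hermann};
see \cite[Theorem 3.2]{Asch} for this form of it. The second is
\cite[Theorem 2.6]{BS}, which rests on \cite{MM}.

\begin{Theorem}\label{classical}
\begin{enumerate}
\item[{\rm (i)}] $\sigma(m,N)\leq (2N)^{2^m}$.
\item[{\rm (ii)}] There is an integer $C\geq 1$ with the following property.
For all $h\geq 1$ and $\Delta\geq 2$ there is a homogeneous ideal in at most
$Ch$ variables, generated by at most $Ch$ monomials and binomials of degree at
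most $\Delta+2$, which has a minimal first syzygy of degree at least
$\Delta^{2^{h-1}}$.
\end{enumerate}
\end{Theorem}

\section{Prescribed Equations}\label{prescribed}

In this section we fix a $p\times q$ linear matrix $\Phi$ over $P$, and we take
$J=(x_1^n,\ldots,x_d^n)$. The plan is to choose $a$ and monomials
$c_1,\ldots,c_q$ so that $c_ia^2$, read modulo $J^2$, is the $i$th column of
$\Phi$. We must also make sure that no other product of a power of $a$ and a
monomial of the same degree interferes. The $c_i$ will lie close to the socle
of a monomial complete intersection, so that every unwanted term of $c_ia^2$
falls into $J^2$.

\subsubsection*{Gates}

The following notion isolates what is needed. It is related to the
cross-intersecting families of Bollob\'as \cite{Bollobas}.

\begin{Definition}\label{gate}\rm
For each column $i$ of $\Phi$, let $\Lambda_i\subset\{1,\ldots,m\}$ be a
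nonempty set containing every $l$ such that $\TT_l$ occurs in that column. A
{\em gate system} of degree $D$ for $\Phi$ is an indexed family of monomials of
degree $D$ in variables $u_1,\ldots,u_\nu$,
\[ A_l\quad (1\leq l\leq m),\qquad C_{il}\quad (1\leq i\leq q,\ l\in\Lambda_i), \]
with the following properties.
\begin{enumerate}
\item[(G1)] The product $\gamma_i=A_lC_{il}$ does not depend on
$l\in\Lambda_i$.
\item[(G2)] Fix $i$, and take two members of the family, repetition allowed.
Unless they are $A_l$ and $C_{il}$ for some $l\in\Lambda_i$, at least two
variables have a larger exponent in their product than in $\gamma_i$.
\item[(G3)] Two of the variables, denoted $b$ and $b'$, occur in no member of
the family.
\end{enumerate}
\end{Definition}

By (G2) the monomials $\gamma_i$ are distinct. Unused variables may be added to
a gate system at will. Gate systems will be constructed in
Sections~\ref{secfew} and \ref{secten}.

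\subsubsection*{The ideal}

Fix a gate system and an integer $n\geq 2D+2$, and put $E=n-2D-1$. Let
$\beta_1,\ldots,\beta_p$ be distinct monomials of degree $E$ in new variables
$v_1,\ldots,v_\kappa$. The variables $x_1,\ldots,x_d$ of $R$ will be, in this
order,
\[ w_1,\ldots,w_m,\quad u_1,\ldots,u_\nu,\quad v_0,v_1,\ldots,v_\kappa,\quad s. \]
Thus $d=m+\nu+\kappa+2$, and for $l\leq m$ the variable $\TT_l$ corresponds to
the generator $w_l^n$ of $J$. Define forms of degree $n$ by
\begin{eqnarray}
a_0&=&\sum_{l=1}^m w_l^{\,n-D-1}A_l\,v_0\ +\
\sum_{i=1}^q\sum_{l\in\Lambda_i}\sum_{r=1}^p
\varphi_{lri}\,w_l^{\,D+1}C_{il}\,\beta_r, \label{azero}\\
a&=&a_0+s^{n-3}\,b\,b'\,(x_1+\cdots+x_d). \label{afull}
\end{eqnarray}
We call the summands in the two parts of (\ref{azero}) terms of the {\em first}
and of the {\em second kind}. Clearly $a\notin J$, so $I=(J,a)$ is an almost
complete intersection. Finally set
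\[ \Omega=(u_1\cdots u_\nu)^{n-1},\qquad c_i=\Omega/\gamma_i,\qquad
\omega_r=\Omega\,v_0\,\beta_r,\qquad j=\nu(n-1)-2D. \]
The $c_i$ are distinct monomials of degree $j$. The $\omega_r$ are monomials of
degree $j+n$. They involve neither $s$ nor the $w_l$, and all their exponents
are less than $n$.

\subsubsection*{The two lemmas}

The first lemma will produce equations, and the second will constrain them.

\begin{Lemma}\label{congruence}
For each $i$,
\[ c_i\,a^2\equiv 2\sum_{r=1}^p\Phi_{ri}(w_1^n,\ldots,w_m^n)\,\omega_r
\pmod{J^2}. \]
\end{Lemma}

\demo By (G3), $c_i$ is divisible by $(bb')^{n-1}$. Hence
$c_i(a-a_0)\in (b^nb'^n)\subset J^2$, and we may replace $a$ by $a_0$.

Expand $c_ia_0^2$. Each summand is divisible by $c_i\mu\mu'$, where $\mu$ and
$\mu'$ are the members of the gate system in the two factors taken from $a_0$.
A variable with a larger exponent in $\mu\mu'$ than in $\gamma_i$ has exponent
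at least $n$ in $c_i\mu\mu'$. So by (G2) the summand lies in $J^2$, unless
$\mu,\mu'$ are $A_l,C_{il}$ for some $l\in\Lambda_i$. By (G1) the remaining
summands add up to
\[ 2\sum_{l\in\Lambda_i}\sum_{r=1}^p\varphi_{lri}\,w_l^n\,c_i\gamma_i\,v_0\beta_r
=2\sum_{r=1}^p\Phi_{ri}(w_1^n,\ldots,w_m^n)\,\omega_r. \]
\QED

\bigskip

Let $\pi_r:R\to P$ be the $k$-linear map that sends each monomial
$\omega_r\,w_1^{n\theta_1}\cdots w_m^{n\theta_m}$ to
$\TT_1^{\theta_1}\cdots\TT_m^{\theta_m}$, and every other monomial to zero. For
$f\in R$ we have
\begin{equation}\label{pilinear}
\pi_r(x_l^nf)=\TT_l\,\pi_r(f)\quad (l\leq m),\qquad
\pi_r(x_l^nf)=0\quad (l>m).
\end{equation}

\begin{Lemma}\label{coefficient}
Let $\mu\in R$ be a monomial of degree $j$ and let $h\geq 0$. Then
\[ \pi_r(\mu a^h)=\pi_r(\mu a_0^h)=
\begin{cases}
2\Phi_{ri} & \mbox{if $h=2$ and $\mu=c_i$,}\\
0 & \mbox{otherwise.}
\end{cases} \]
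\end{Lemma}

\demo The first equality holds because $\pi_r$ kills the multiples of $s$.
Consider a product of $\mu$ and $h$ terms of $a_0$ on which $\pi_r$ is nonzero.
Its part in the variables $u$ and $v$ is $\omega_r$.

The variable $v_0$ has exponent $1$ in $\omega_r$, so at most one factor is of
the first kind. The degree of $\omega_r$ in $v_1,\ldots,v_\kappa$ is $E$, so at
most one factor is of the second kind. In the variables $u$ and $v$, terms of
the two kinds have degrees $D+1$ and $D+E$, whose sum is $n$. The degree of
$\omega_r$ is $j+n$ and that of $\mu$ is $j$. Therefore both kinds occur, so
$h=2$, and $\mu$ involves only the variables $u$ and $v$.

The two factors have the form $w_{l'}^{n-D-1}A_{l'}v_0$ and
$\varphi_{lr'i}\,w_l^{D+1}C_{il}\beta_{r'}$. Since $\beta_{r'}$ divides
$\beta_r$, we have $r'=r$. The exponents of $w_l$ and $w_{l'}$ in the product
are multiples of $n$, so $l'=l$. It follows that $\mu A_lC_{il}=\Omega$, that
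is, $\mu=c_i$.

Conversely, for $\mu=c_i$ each $l\in\Lambda_i$ gives two such products, and
together they contribute $2\varphi_{lri}\TT_l$. No other column contributes,
since the $c_i$ are distinct. \QED

\subsubsection*{The direct summand}

We can now prove the central result.

\begin{Theorem}\label{summand}
Let $I=(x_1^n,\ldots,x_d^n,a)$ be as above, and put $K=K(\Phi)$.
\begin{enumerate}
\item[{\rm (i)}] $K(-2)$ is a direct summand of $L$ as a graded $P$-module.
\item[{\rm (ii)}] For each $e\geq 1$ there is a surjection of vector spaces
\[ L_{e+2}/S_1L_{e+1}\lar (K/\n K)_e. \]
In particular, if $K$ has a minimal generator of degree $e\geq 1$, then $I$ has
a fresh equation of degree $e+2$.
\item[{\rm (iii)}] If the characteristic of $k$ does not divide $n$, then
$\Psi_I$ is birational onto its image.
\end{enumerate}
\end{Theorem}

\demo We abbreviate $(x_1^n,\ldots,x_d^n)$ to $x^n$. A bihomogeneous
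$\FF\in S$ lies in $L$ if and only if $\FF(x^n,a)=0$.

\medskip

(i) The ring $S$ is a free $P$-module on the monomials in the $x_i$, in
$\TT_{m+1},\ldots,\TT_d$ and in $\UU$. Let $\tau:S\to P^q$ be the $P$-linear
map whose $i$th component is the coefficient of the basis element $c_i\UU^2$.

We claim that $\tau(L)\subset K$. It is enough to consider a bihomogeneous
$\FF\in L^{(j)}$. Write
\[ \FF=\sum_{\mu,h}\FF_{\mu,h}(\TT_1,\ldots,\TT_d)\,\mu\,\UU^h, \]
where $\mu$ runs over the monomials of degree $j$. Apply $\pi_r$ to the
identity $\FF(x^n,a)=0$. By (\ref{pilinear}) and Lemma~\ref{coefficient},
\[ 0=\sum_{\mu,h}\FF_{\mu,h}(\TT_1,\ldots,\TT_m,0,\ldots,0)\,\pi_r(\mu a^h)
=2\sum_{i=1}^q\Phi_{ri}\,\tau(\FF)_i. \]
Since $2\neq 0$ in $k$, this proves the claim.

By Lemma~\ref{congruence} there are quadratic forms
$\QQ_i(\TT_1,\ldots,\TT_d)$, with coefficients in $R_j$, such that
\[ c_ia^2-\QQ_i(x^n)=2\sum_{r}\Phi_{ri}(w_1^n,\ldots,w_m^n)\,\omega_r. \]
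For a homogeneous $g=(g_1,\ldots,g_q)\in K$ put
\begin{equation}\label{section}
\eta(g)=\sum_{i=1}^q g_i\,(c_i\UU^2-\QQ_i).
\end{equation}
Substituting $x^n$ and $a$ in $\eta(g)$ gives
$2\sum_r(\Phi g)_r(w_1^n,\ldots,w_m^n)\,\omega_r=0$. Thus $\eta$ defines a
homogeneous $P$-linear map $K(-2)\to L$, and $\tau\eta$ is the identity.

\medskip

(ii) By (i), $\tau(L_{e+2})=K_e$. We must show that
$\tau(S_1L_{e+1})\subset\n K$. Let $\FF\in L_{e+1}$, of degree $j$ in the
$x_i$. Then $\tau(\TT_l\FF)$ equals $\TT_l\tau(\FF)\in\n K$ for $l\leq m$, and
it is zero for $l>m$. It remains to treat $\tau(\UU\FF)$, which is the vector
of the coefficients of the basis elements $c_i\UU$ in $\FF$.

Set $s$ and the corresponding variable $\TT_d$ equal to zero in $\FF$. This
does not change those coefficients, and the resulting polynomial vanishes at
$(x^n,a_0)$. Now grade $R$ by giving degree $E$ to $v_0$, degree $1$ to
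$v_1,\ldots,v_\kappa$, and degree $0$ to the other variables. Then $a_0$ is
homogeneous of degree $E>0$. Give $\UU$ the degree $E$, and give $\TT_l$ the
degree of $x_l^n$. The terms that contribute to $\tau(\UU\FF)$ have degree $E$.
The component of degree $E$ of our polynomial again vanishes at $(x^n,a_0)$,
and it is at most linear in $\UU$. Write it as
\[ \GG\,\UU+\HH,\qquad \GG=\sum_{|\theta|=e}G_\theta\,\TT^\theta,\qquad
G_\theta\in R_j, \]
where $\HH$ is a form of degree $e+1$ in $\TT_1,\ldots,\TT_d$.

We have $\sum_\theta (G_\theta a_0)\,x^{n\theta}\in J^{e+1}$. Since $J$ is
generated by a regular sequence, $G_\theta a_0\in J$ for every $\theta$. Write
$G_\theta a_0=\sum_l x_l^nf_l$ with $f_l\in R_j$. Multiply by $a_0$ and apply
$\pi_r$. By (\ref{pilinear}) and the case $h=1$ of Lemma~\ref{coefficient}, we
get $\pi_r(G_\theta a_0^2)=0$. By the case $h=2$, this says that the vector
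$z_\theta\in k^q$ of the coefficients of $c_1,\ldots,c_q$ in $G_\theta$ belongs
to $K$. As $e\geq 1$, we conclude that
\[ \tau(\UU\FF)=\sum_{\TT^\theta\in P}\TT^\theta z_\theta\ \in\ \n K. \]

\medskip

(iii) We may assume that $k$ is algebraically closed. The function field of
$\mathbb{P}^{d-1}$ is Galois over the subfield generated by the
$x_i^n/x_d^n$. The Galois group consists of the tuples
$\zeta=(\zeta_1,\ldots,\zeta_d)$ of $n$th roots of unity, taken modulo the
constant tuples. The function field of the image of $\Psi_I$ is obtained by
adjoining $a/x_d^n$. So it suffices to show that a tuple $\zeta$ fixing $a$ is
constant. Such a tuple fixes each monomial of $a$. In particular it fixes each
of the monomials $s^{n-3}bb'x_i$ in (\ref{afull}), and this forces
$\zeta_1=\cdots=\zeta_d$. \QED

\section{Forms in Few Variables}\label{secfew}

If the degree $n$ is allowed to grow, the whole matrix $\Phi$ can be stored in
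the exponents of a fixed number of variables.

\begin{Theorem}\label{few}
Let $\Phi$ be a $p\times q$ linear matrix in $m$ variables. Suppose that
\[ d\geq m+10\qquad\mbox{and}\qquad n\geq 4(2m+1)q+p+1. \]
Then there is an almost complete intersection $(x_1^n,\ldots,x_d^n,a)$ with the
three properties of Theorem~{\rm\ref{summand}}.
\end{Theorem}

\demo Take the six variables $y,y',z,z',b,b'$, and put $Y=yy'$ and $Z=zz'$. Let
$\Lambda_i=\{1,\ldots,m\}$ for all $i$, and set
\[ M=(2m+1)q,\qquad \alpha_l=(l-1)q,\qquad \xi_i=2mq+i. \]
Define monomials of degree $D=2M$ by
\[ A_l=Y^{\alpha_l}Z^{M-\alpha_l},\qquad
C_{il}=Y^{\xi_i-\alpha_l}Z^{M-\xi_i+\alpha_l}. \]
Then (G3) holds, and (G1) holds with $\gamma_i=Y^{\xi_i}Z^{2M-\xi_i}$.

The product of two members has the form $Y^hZ^{2M-h}$. If $h>\xi_i$, then $y$
and $y'$ have larger exponents in it than in $\gamma_i$. If $h<\xi_i$, the same
is true of $z$ and $z'$. So (G2) follows from three observations.
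\begin{itemize}
\item For a product $A_lA_{l'}$ we have $h\leq 2(m-1)q<\xi_i$.
\item For a product of two of the $C$'s we have $h\geq 2(m+1)q+2>\xi_i$.
\item For a product $A_{l'}C_{i'l}$ we have $h-\xi_i=(l'-l)q+(i'-i)$. Since
$|i'-i|<q$, this vanishes only if $l'=l$ and $i'=i$.
\end{itemize}

The hypothesis on $n$ says that $E=n-2D-1\geq p$. We may therefore take
$\kappa=2$ and $\beta_r=v_1^{r-1}v_2^{E-r+1}$. This uses $m+10$ variables, and
any remaining ones are added to the gate system. \QED

\subsubsection*{The growth exponent}

Together with Proposition~\ref{upper}, this compares the two extremal problems
in both directions. Put
\[ \alpha(d)=\limsup_{n\to\infty}\frac{\log\rho(d,n)}{\log n},\qquad
\alpha'(m)=\limsup_{N\to\infty}\frac{\log\sigma(m,N)}{\log N}. \]

\begin{Corollary}\label{base}
For $d\geq 12$,
\[ \alpha'(d-10)\ \leq\ \alpha(d)\ \leq\ d\,\alpha'(d+1). \]
Consequently
$\limsup_{d\to\infty}\alpha(d)^{1/d}=\limsup_{m\to\infty}\alpha'(m)^{1/m}$.
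\end{Corollary}

\demo Let $m=d-10$. By Theorem~\ref{few} we have
$\rho\big(d,(8m+5)N+1\big)\geq\sigma(m,N)$ for all $N$, which gives the first
inequality. The second follows from Proposition~\ref{upper}. \QED

\bigskip

Thus any improvement in the base of the double exponential for the equations of
almost complete intersections would give the same improvement of Hermann's
bound for all linear matrices.

\section{Forms of Fixed Degree}\label{secten}

We now keep $n$ fixed and let the number of variables grow. The idea is that
each $c_i$ should block all but a few of the terms of $a$.

\subsubsection*{Two variables in each column}

\begin{Theorem}\label{ten}
Let $\Phi$ be a linear matrix in $m\geq 2$ variables, with $p$ rows and weight
$N$. Suppose that
\[ n\geq 10\qquad\mbox{and}\qquad d\geq 3m+3N+p+6. \]
Then there is an almost complete intersection $(x_1^n,\ldots,x_d^n,a)$ with the
three properties of Theorem~{\rm\ref{summand}}.
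\end{Theorem}

\demo We first split the columns. Replace the unknown $g_i$ of the system
$\Phi g=0$ by unknowns $g_{il}$, one for each variable $\TT_l$ that occurs in
the $i$th column. A zero column keeps its single unknown. Impose the equations
\[ \sum_{i,l}\varphi_{lri}\TT_l\,g_{il}=0\quad (1\leq r\leq p),\qquad
\TT_1(g_{il}-g_{il'})=0, \]
where $l$ and $l'$ are consecutive among the indices belonging to $i$. The
module of solutions is still isomorphic to $K(\Phi)$. The new matrix has $N$
columns and at most $p+N$ rows, and each column involves at most two variables.

It is therefore enough to treat a $p\times q$ matrix with at most two variables
in each column, using $3m+2q+p+6$ variables. Choose each $\Lambda_i$ to have
exactly two elements. Besides $b$ and $b'$, take $2+2m+2q$ variables and group
them in pairs. Denote the products of the pairs by
\[ G,\qquad X_1,\ldots,X_m,\qquad Z_1,\ldots,Z_q. \]
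For $\Lambda_i=\{l,l'\}$, define monomials of degree $D=4$ by
\[ A_l=GX_l,\qquad C_{il}=X_{l'}Z_i,\qquad C_{il'}=X_lZ_i. \]
Then (G3) holds, and (G1) holds with $\gamma_i=GX_lX_{l'}Z_i$, which is
squarefree.

To verify (G2), fix $i$. In each of the following cases, both variables of one
pair have a larger exponent in the product than in $\gamma_i$.
\begin{itemize}
\item A product of two of the $A$'s is divisible by $G^2$.
\item A product with a factor $C_{i'l''}$, where $i'\neq i$, is divisible by
$Z_{i'}$.
\item A product of two of the $C$'s of column $i$ is divisible by $Z_i^2$.
\item A product $A_{l''}C_{il}$ with $l''\neq l$ is divisible by
$X_{l''}X_{l'}$. Either $l''=l'$, or $X_{l''}$ does not divide $\gamma_i$. The
case of $C_{il'}$ is symmetric.
\end{itemize}

Since $n\geq 10$, we have $E=n-9\geq 1$. Take $\kappa=p$ and $\beta_r=v_r^E$.
The number of variables used is $m+(4+2m+2q)+p+2$, as required, and any
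remaining ones are added to the gate system. \QED

\begin{Example}{\rm Let $\Phi=[\,\TT_2\ \ {-\TT_1}\,]$ and $n=10$. No splitting
is needed, and the construction takes place in $17$ variables.
\begin{itemize}
\item The form (\ref{azero}) is
\[ a_0=w_1^5GX_1v_0+w_2^5GX_2v_0+w_2^5X_1Z_1v_1-w_1^5X_2Z_2v_1. \]
\item With $c_i=\Omega/(GX_1X_2Z_i)$ and $\omega_1=\Omega v_0v_1$, we have
\[ c_1a^2\equiv 2w_2^{10}\omega_1,\qquad c_2a^2\equiv-2w_1^{10}\omega_1
\pmod{J^2}. \]
\item The generator $(\TT_1,\TT_2)$ of $K(\Phi)$ yields, by (\ref{section}),
the fresh cubic equation
\[ (c_1\TT_1+c_2\TT_2)\,\UU^2-\TT_1\QQ_1-\TT_2\QQ_2. \]
\end{itemize}
}\end{Example}

\subsubsection*{The modules that occur}

\begin{Theorem}\label{reflexive}
Let $W$ be a finitely generated graded $P$-module and let $n\geq 10$. The
following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $W$ is reflexive{\rm ;}
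\item[{\rm (ii)}] a shift of $W$ is a direct summand, as a $P$-module, of the
ideal of equations of an almost complete intersection of forms of degree $n$ in
some number $d\geq m$ of variables.
\end{enumerate}
In {\rm (ii)} the ideal can be taken of the form $(x_1^n,\ldots,x_d^n,a)$, and
with $\Psi_I$ birational onto its image if the characteristic does not divide
$n$.
\end{Theorem}

\demo Suppose that $W$ is reflexive. Dualizing a presentation of
$\mathrm{Hom}_P(W,P)$ exhibits $W$ as the kernel of a homogeneous map of graded
free modules. By Lemma~\ref{linear}(i), a shift of $W$ is a direct summand of
$K(\Phi)$ for some linear matrix $\Phi$ over $P[\TT_0]$. Now apply
Theorem~\ref{ten}, with $\TT_0$ renamed $\TT_{m+1}$.

Conversely, suppose that $L=W\oplus W'$. The $P$-module $S/L=R[It]$ is
torsion-free, being a domain that contains $P$, and so is $W'\subset S$. Hence
$S/W$ is torsion-free. Let $F$ be a finitely generated free summand of the
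$P$-module $S$ that contains $W$. Then $F/W$ is torsion-free, so $W$ is
reflexive. \QED

\subsubsection*{The relation type}

We come to the inequalities (\ref{growthintro}).

\begin{Theorem}\label{growth}
\begin{enumerate}
\item[{\rm (i)}] Every almost complete intersection of forms of degree $n$ in
$d$ variables has relation type at most $n^{2^{4d}}$.
\item[{\rm (ii)}] There are absolute constants $c>0$ and $d_0$ such that, for
all $d\geq d_0$ and all $n\geq 10$, some almost complete intersection
$I=(x_1^n,\ldots,x_d^n,a)$ has
\[ \rt(I)\geq n^{2^{cd}}. \]
If the characteristic does not divide $n$, then $\Psi_I$ is birational onto its
image.
\end{enumerate}
\end{Theorem}

\demo (i) Since $2(6n)^d\leq n^{4d+1}$, Proposition~\ref{upper} and
Theorem~\ref{classical}(i) give
\[ \rho(d,n)\leq n^{(4d+1)2^{d+1}}+1\leq n^{2^{4d}}. \]

\medskip

(ii) Let $C$ be the constant of Theorem~\ref{classical}(ii), let $d$ be large,
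and put $h=\lfloor d/(100C)\rfloor$. For $\Delta\geq 2$, apply
Lemma~\ref{linear} to the row of generators of the ideal provided by that
theorem. Here $\ell\leq 2Ch(\Delta+3)\leq 5Ch\Delta$. We obtain a $p\times q$
linear matrix $\Phi$ of weight $N$ in $m$ variables, with
\[ m\leq 2Ch,\qquad p,\,q,\,N\leq 11Ch\Delta. \]
By Lemma~\ref{linear}(ii), $K(\Phi)$ has a minimal generator of degree
$e\geq\Delta^{2^{h-1}}-\Delta-2$. So whenever Theorem~\ref{few} or
Theorem~\ref{ten} applies to $\Phi$, it gives an ideal with
\[ \rt(I)\geq e+2\geq \Delta^{2^{h-1}}-\Delta. \]

Case $n\leq d^6$: Take $\Delta=2$. Then $3m+3N+p+6\leq 100Ch\leq d$, so
Theorem~\ref{ten} applies. Since $\log_2n\leq 6\log_2d$, for large $d$ we get
\[ \rt(I)\geq 2^{2^{h-1}}-2\geq n^{2^{h/2}}. \]

Case $n>d^6$: Take $\Delta=\lfloor\sqrt n\rfloor$. For large $d$ we have
$m+10\leq d$ and
\[ 4(2m+1)q+p+1\leq 10d^2\sqrt n\leq n, \]
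so Theorem~\ref{few} applies. Since $\Delta\geq n^{1/4}$ and $h\geq 8$, we get
\[ \rt(I)\geq\Delta^{2^{h-2}}\geq n^{2^{h-4}}\geq n^{2^{h/2}}. \]

In both cases $c=1/(300C)$ works for large $d$. \QED

\begin{Corollary}
Fix $n\geq 10$, not divisible by the characteristic. There is $c'>0$ such that,
for every large $d$, some almost complete intersection $I$ of forms of degree
$n$ in $d$ variables satisfies
\[ \edeg(I)=n^{d-1}\qquad\mbox{and}\qquad \rt(I)\geq 2^{\,\edeg(I)^{c'}}. \]
In particular, the relation type is not bounded by any polynomial in
$\edeg(I)$, in the Hilbert coefficients $e_0(I)$ and $e_1(I)$, and in the
lengths of $R/I$, $R/(J:a)$ and $R/I_1(\varphi)$, where $\varphi$ is the matrix
of syzygies of $I$.
\end{Corollary}

\demo The first assertion is Theorem~\ref{growth}(ii), with $c'=c/\log_2n$. For
the second, the three lengths are at most $e_0(I)=n^d$, and
$e_1(I)=\frac{d-1}{2}(n^d-n^{d-1})$ by \cite[Proposition 2.5]{HSV}. \QED

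\begin{Remark}{\rm The ideal $L$ is the bihomogeneous prime ideal of the graph
of $\Psi_I$, a smooth variety isomorphic to $\mathbb{P}^{d-1}$. So smoothness
gives no singly exponential bound on the generators of the ideal of a
subvariety of a product of two projective spaces. There is no conflict with
bounds for the ideal sheaf: the equations in Theorem~\ref{growth}(ii) have
degree less than $(d-1)(n-1)$ in the $x_i$, and the linear equations already
cut out the graph as a scheme.
}\end{Remark}

\begin{Remark}{\rm The degree ten comes from the count $n=2D+1+E$, with $D=4$
and $E=1$. We have no reason to think that it is optimal. We do not know
whether Theorems~\ref{reflexive} and \ref{growth}(ii) hold for quadrics, nor
the least $d$ for which $\rho(d,n)>n^{d-1}$ for some $n$.
}\end{Remark}

\end{document}
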